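\documentclass{amsart}

\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of the K\"uhne--Larson incidence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhne and Larson found an incidence theorem on $13$ points which is true over all fields
but not over all commutative rings, and they deduced that it is not generated by a tiling of a
surface. We give a short proof of their result. In suitable affine coordinates, the hypotheses
yield an equation $(t-b)^2=0$, and the conclusion is the equation $b(t-b)=0$. A matrix of
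small integers shows that the conclusion can fail over $\mathbb{Z}/49\mathbb{Z}$. We also
shorten the proof that the theorems generated by tilings are true over all commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Pappus and Desargues say that certain collinearities among points in the
projective plane force one more. Since collinearity is the vanishing of a determinant, one can
ask whether such a statement survives when the coordinates are taken from a ring. We first
recall the definitions with which K\"uhne and Larson \cite{KL} make this question precise. All
rings are commutative, and $[P,Q,R]$ denotes the determinant with columns $P$, $Q$, and $R$.

\begin{definition}\label{def:incidence}
Fix some pairs and triples in $\{1,\dotsc,n\}$, called \emph{nondegeneracy conditions}, some
triples called \emph{collinearity conditions}, and one triple called the \emph{conclusion}. A
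\emph{configuration} over a ring $A$ is a list of vectors $p_1,\dotsc,p_n\in A^3$ such that
\begin{enumerate}
\item the entries of each $p_i$ generate the unit ideal,
\item the $2\times 2$ minors of $(p_i\ p_j)$ generate the unit ideal for each nondegeneracy
condition $\{i,j\}$,
\item $[p_i,p_j,p_k]$ is a unit for each nondegeneracy condition $\{i,j,k\}$, and
\item $[p_i,p_j,p_k]=0$ for each collinearity condition $\{i,j,k\}$.
\end{enumerate}
These data form an \emph{incidence theorem} if the determinant indexed by the conclusion
vanishes for all configurations over fields. The theorem is \emph{absolute} if this determinant
vanishes for all configurations over rings.
\end{definition}

Over a field $\mathbf{k}$, the four conditions say that the $p_i$ define points of
$\mathbb{P}^2(\mathbf{k})$, that certain pairs are distinct, that certain triples are not
collinear, and that certain triples are collinear.

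A large supply of incidence theorems comes from the ``master theorem'' of Fomin and Pylyavskyy
\cite{FP}, which is put into this language in \cite{KL} as follows. Tile a closed orientable
surface by quadrilaterals whose vertices are alternately black and white, and partition the
white vertices into classes. The points are indexed by the black vertices, by two symbols
$s_i,t_i$ for each class $i$, and by a symbol $R_{ij}=R_{ji}$ for any two classes $i\ne j$ that
meet a common tile. The nondegeneracy conditions are the pairs $\{s_i,t_i\}$, the triples
$\{s_i,t_i,s_j\}$ and $\{s_i,t_i,t_j\}$ for $i\ne j$, and the triples $\{s_i,t_i,P\}$ in which
$P$ is a black vertex of a tile that meets the class $i$. Every $\{s_i,t_i,R_{ij}\}$ is a
collinearity condition. Finally, a tile with black vertices $P,Q$ and with white vertices in
classes $i\neq j$ contributes the triple $\{P,Q,R_{ij}\}$. One such tile is marked. Its triple
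is the conclusion, and the triples of the others are collinearity conditions.

\begin{theorem}[\cite{KL}]\label{thm:tiling}
The data generated in this way by any tiling, partition, and marked tile form an absolute
incidence theorem.
\end{theorem}

An earlier method of proving incidence theorems with tiled surfaces is due to Richter-Gebert
\cite{RG}. See \cite{PS} for the role of the ground field, and \cite{Izo} for extensions to
noncommutative coordinates.

Fomin and Pylyavskyy asked whether their construction accounts for all incidence theorems. The
main result of \cite{KL} is the following example, which by Theorem~\ref{thm:tiling} is not
generated by any tiling.

\begin{theorem}[\cite{KL}]\label{thm:main}
Take $n=13$, let every pair be a nondegeneracy condition, and let the collinearity conditions be
\begin{gather*}
\{1,2,3\},\ \{1,2,13\},\ \{1,3,13\},\ \{2,3,13\},\
\{1,4,5\},\ \{1,6,9\},\ \{1,7,10\},\ \{1,8,12\},\\
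\{2,4,6\},\ \{2,5,8\},\ \{2,10,11\},\ \{3,4,7\},\ \{3,5,6\},\ \{3,8,10\},\ \{6,7,13\},\\
\{4,9,10\},\ \{5,7,11\},\ \{6,8,11\},\ \{6,10,12\},\ \{7,9,12\}.
\end{gather*}
With the conclusion $\{11,12,13\}$, these data form an incidence theorem, and this incidence
theorem is not absolute.
\end{theorem}

The only earlier proofs of Theorem~\ref{thm:main} that we know are the two in \cite{KL}. The
first uses a computer to saturate an ideal in $20$ variables and to find its radical. The second
sets aside $11$ degenerate cases, eliminates variables while ruling out the zeros of the
denominators, factors the resulting sextic as $(x-2)(x-1)(x^2-2)^2$, and then solves for every
point. It establishes non-absoluteness by a separate computation over
$\mathbb{Q}[x,\varepsilon]/(\varepsilon^2,x^2-2-\varepsilon/4)$.

Our proof is in Section~\ref{sec:main}. Like the proofs in \cite{KL}, it works in normalized
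coordinates, and we borrow from there the observation that a degenerate configuration collapses
onto a line. We put the four-point line at infinity, which leaves one degenerate case and four
equations. The new step is to multiply one of these equations by a coordinate and simplify using
the other three. The result differs from the original equation by a perfect square. This
replaces the whole elimination: we never divide by an unknown, solve for the points, or consider
the characteristic. For non-absoluteness, we use the columns of the following matrix over
$\mathbb{Z}/49\mathbb{Z}$:
\begin{equation}\label{eq:matrix}
\left(\begin{array}{*{13}{r}}
1&1&0&1&0&0&1&-5&3&-5&4&5&1\\
0&1&1&1&1&0&4&-4&0&4&13&-4&4\\
0&0&0&1&1&1&1&1&1&1&1&1&0
\end{array}\right).
\end{equation}

\begin{remark}
As explained in \cite{KL}, the first $12$ points come from a matroid with a non-reduced
realization space, discovered by Corey and Luber in the course of their work \cite{CL}. Thus the
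presence of a square is not a new observation; our contribution is a quick way to reach it.
Other non-reduced incidence schemes are constructed in \cite{BBP,Roy}.
\end{remark}

\section{Tilings generate absolute incidence theorems}\label{sec:tiling}

This section is not used in the proof of Theorem~\ref{thm:main}. As in \cite{KL}, we prove
Theorem~\ref{thm:tiling} by the cancellation argument of \cite{FP}. The following lemma takes the
place of the five preparatory statements about cross products in \cite[Section 3]{KL}.

\begin{lemma}\label{lem:det}
Let $A$ be a ring, let $R\in A^3$ have entries generating the unit ideal, and let $f,g$ be linear
forms on $A^3$ that vanish at $R$. Then there is $u\in A$ such that
\[
f(P)g(Q)-f(Q)g(P)=u[P,Q,R]\qquad\text{for all }P,Q\in A^3.
\]
\end{lemma}

\begin{proof}
Choose a linear form $h$ with $h(R)=1$, and let $u$ be the determinant with rows $f,g,h$. Since
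determinants are multiplicative,
\[
u[P,Q,R]=\det\begin{pmatrix}f(P)&f(Q)&0\\ g(P)&g(Q)&0\\ h(P)&h(Q)&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Take a configuration over a ring $A$, denote each vector by its index, and set
$f_i=[s_i,t_i,\,\cdot\,]$. Orient the surface. If the oriented boundary of a tile $T$ visits, in
order, a black vertex $P$, the class $i$, a black vertex $Q$, and the class $j$, put
\[
\rho(T)=\frac{f_i(P)f_j(Q)}{f_i(Q)f_j(P)}.
\]
All four factors are units by nondegeneracy. Each edge is traversed once from black to white,
contributing to a numerator, and once from white to black, contributing the same factor to a
denominator. Hence $\prod_T\rho(T)=1$.

If $i=j$, then $\rho(T)=1$. If $i\ne j$, apply Lemma~\ref{lem:det} to $f_i$, $f_j$, and $R_{ij}$.
Evaluating at the pair $s_j,s_i$ shows that $u$ divides the unit $f_i(s_j)f_j(s_i)$, so $u$ is a
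unit. Therefore $\rho(T)=1$ if and only if $[P,Q,R_{ij}]=0$. It follows that $\rho$ is $1$ on all
unmarked tiles, and so also on the marked tile. This gives the conclusion.
\end{proof}

\section{A short proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a configuration over a field, and let $L$ be the line containing $p_1,p_2,p_3,p_{13}$.
Any two consecutive points in the list
\[
p_9,\ p_6,\ p_5,\ p_4,\ p_7,\ p_{10},\ p_8,\ p_{12}
\]
are collinear with $p_1$ or with $p_3$, and $p_{10},p_{11}$ are collinear with $p_2$. Since all
points are distinct, if $L$ contains one of $p_4,\dotsc,p_{12}$, then it contains them all, and
the conclusion holds.

Otherwise, make $L$ the line at infinity, so that $p_4,\dotsc,p_{12}$ lie in the affine plane.
Choose coordinates $(x,y)$ in which $p_1$, $p_2$, and $p_3$ are the directions of slope $0$, $1$,
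and $\infty$. By $\{2,4,6\}$, after a translation and a dilation we have $p_6=(0,0)$ and
$p_4=(1,1)$. Then there are scalars $a,b,c,d,t$ such that
\begin{equation}\label{eq:points}
\begin{aligned}
p_5&=(0,1)&&\text{by }\{1,4,5\},\{3,5,6\},\qquad
 &p_{10}&=(b,a)&&\text{by }\{1,7,10\},\{3,8,10\},\\
p_7&=(1,a)&&\text{by }\{3,4,7\},
 &p_{11}&=(tb,tb+t)&&\text{by }\{6,8,11\},\\
p_8&=(b,b+1)&&\text{by }\{2,5,8\},
 &p_{12}&=(d,b+1)&&\text{by }\{1,8,12\},\\
p_9&=(c,0)&&\text{by }\{1,6,9\},
 &p_{13}&=[1:a:0]&&\text{by }\{6,7,13\},
\end{aligned}
\end{equation}
and $\{2,10,11\}$ says that $t=a-b$. Four conditions remain. Each says that two difference
vectors are parallel; taking the differences from $p_6$, $p_9$, $p_9$, and $p_5$, respectively,
we obtain
\begin{align}
\{6,10,12\}&:\quad ad=b(b+1),\label{eq:A}\\
\{4,9,10\}&:\quad (1-c)a=b-c,\quad\text{that is,}\quad c(a-1)=t,\label{eq:B}\\
\{7,9,12\}&:\quad (1-c)(b+1)=a(d-c),\quad\text{that is, by \eqref{eq:A},}\quad
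 c(t-1)=b^2-1,\label{eq:C}\\
\{5,7,11\}&:\quad tb+(t-1)=(a-1)tb.\label{eq:D}
\end{align}
Subtracting \eqref{eq:C} from \eqref{eq:B} gives $cb=t+1-b^2$. Now multiply \eqref{eq:D} by $c$
and insert the values of $cb$, $c(t-1)$, and $c(a-1)$:
\begin{equation}\label{eq:E}
t(t+1-b^2)+(b^2-1)=t^2b.
\end{equation}
As $a=t+b$, the equations \eqref{eq:E} and \eqref{eq:D} can be written as
\[
t^2+b^2=atb-t+1\qquad\text{and}\qquad 2tb=atb-t+1.
\]
Hence $(t-b)^2=0$, and so $t=b$. The function $y-ax$ has the value $1-tb$ at $p_{11}$ by
\eqref{eq:D}, and the value $1-b^2$ at $p_{12}$ by \eqref{eq:A}. These values agree, so $p_{11}$
and $p_{12}$ lie on a line of slope $a$. This line passes through $p_{13}$, which proves the
incidence theorem.

To see that it is not absolute, let $p_1,\dotsc,p_{13}$ be the columns of \eqref{eq:matrix} over
$\mathbb{Z}/49\mathbb{Z}$. Modulo $7$, they give the points at infinity of slopes $0,1,\infty,4$
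and the affine points
\[
(1,1),\ (0,1),\ (0,0),\ (1,4),\ (2,3),\ (3,0),\ (2,4),\ (4,6),\ (5,3).
\]
These are distinct points of $\mathbb{P}^2(\mathbb{F}_7)$. So each column has an entry, and each
pair of columns has a $2\times2$ minor, which is prime to $7$ and hence is a unit.

The first four collinearity conditions hold because $p_1,p_2,p_3,p_{13}$ have last coordinate
$0$. The condition $\{6,8,11\}$ holds because $(4,13)\equiv 9\cdot(-5,-4)\pmod{49}$. The other
$15$ hold already over $\mathbb{Z}$, on the following lines:
\[
\begin{array}{l@{\qquad}l}
\{1,4,5\},\ \{1,6,9\},\ \{1,7,10\},\ \{1,8,12\}: & y=1,\quad y=0,\quad y=4,\quad y=-4,\\
\{2,4,6\},\ \{2,5,8\},\ \{2,10,11\}: & y=x,\quad y=x+1,\quad y=x+9,\\
\{3,4,7\},\ \{3,5,6\},\ \{3,8,10\}: & x=1,\quad x=0,\quad x=-5,\\
\{6,7,13\},\ \{4,9,10\},\ \{5,7,11\}: & y=4x,\quad x+2y=3,\quad y=3x+1,\\
\{6,10,12\},\ \{7,9,12\}: & 4x+5y=0,\quad 2x+y=6.
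\end{array}
\]
Thus \eqref{eq:matrix} is a configuration. But $[p_{11},p_{12},p_{13}]=21$, which is nonzero in
$\mathbb{Z}/49\mathbb{Z}$.
\end{proof}

\begin{remark}\label{rem:square}
The computation also explains the matrix \eqref{eq:matrix}. Let $a,b,c,d$, and $t=a-b$ be
elements of any ring that satisfy \eqref{eq:A}--\eqref{eq:C}, and define points as in the proof.
They satisfy all collinearity conditions except possibly $\{5,7,11\}$. Let $F$ be the left side
of \eqref{eq:D} minus the right side. The corresponding difference for \eqref{eq:E} is $cF$, so
\[
(c-1)F=(t-b)^2.
\]
If $c-1$ is a unit and $(t-b)^2=0$, then $\{5,7,11\}$ holds too, and the values of $y-ax$ found
above give $[p_{11},p_{12},p_{13}]=b(b-t)$. The integers $(a,b,c,d,t)=(4,-5,3,5,9)$ satisfy
\eqref{eq:A}--\eqref{eq:C}, with $c-1=2$ and $t-b=14$. Reducing modulo $49$ gives
\eqref{eq:matrix}.
\end{remark}

\begin{remark}
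The counterexample in \cite{KL} is defined over a $\mathbb{Q}$-algebra. This is not required for
Theorem~\ref{thm:main}, but Remark~\ref{rem:square} gives such an example as well. Put
$\beta=1/\sqrt2$, and in $\mathbb{Q}(\sqrt2)[\varepsilon]/(\varepsilon^2)$ set
\[
b=\beta+(4\beta-1)\varepsilon,\quad t=\beta+(3-4\beta)\varepsilon,\quad
a=2\beta+2\varepsilon,\quad c=\frac{t}{a-1},\quad d=\frac{b(b+1)}{a}.
\]
Then \eqref{eq:A} and \eqref{eq:B} hold by definition, and \eqref{eq:C} holds because $t(t-1)$
and $(a-1)(b^2-1)$ both equal $\frac12-\beta+(10\beta-7)\varepsilon$. Modulo $\varepsilon$ we
have $(a,b,c,d,t)=(2\beta,\beta,1+\beta,\frac{1+\beta}{2},\beta)$, so $c-1$ is a unit and the
$13$ points have distinct reductions. Since $t-b=4(1-2\beta)\varepsilon$, we get a configuration
with $[p_{11},p_{12},p_{13}]=b(b-t)\neq0$.
\end{remark}

\end{document}
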